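\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Lip}{\mathrm{Lip}_K}

\title[Shock fronts under stable nonlocal diffusion]{Large-time motion of shock fronts in multidimensional conservation laws with stable nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-time behaviour of shock waves for scalar conservation laws in $\R^N$, $N\ge2$, with a symmetric, possibly anisotropic, $\alpha$-stable diffusion, $1<\alpha<2$. The shock may have any amplitude, its front may be any uniformly noncharacteristic Lipschitz graph, and it may be perturbed by any bounded integrable function. Without diffusion all these shocks are steady in a suitable frame. We prove that with diffusion the front moves, on the scale $t^{1/\alpha}$, by a nonlocal geometric law. This law is obtained by projecting the jumps of the stable process onto the front along the characteristics of the two end states, and it does not depend on the inner structure of the shock. We show that it is well posed for Lipschitz fronts. Conical fronts expand in a self-similar way, and away from them the solution approaches the end states at the rate $t^{-(1-1/\alpha)}$, with an explicit profile. The results appear to be new already for the fractional Laplacian and the multidimensional Burgers flux.
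\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns the fate, for large times, of shock waves of the fractal conservation law
\begin{equation}\label{P}\tag{P}
\partial_tu+\cL u+\nabla\cdot F(u)=0\quad\text{in }(0,\infty)\times\R^N,\qquad u(0)=u_0,
\end{equation}
where $N\ge2$ and $\cL$ is a symmetric stable operator of order $\alpha\in(1,2)$. The asymptotics of \eqref{P} have been studied for integrable data, and for step-like data that produce rarefaction waves. The compressive case has remained open in several dimensions, where it has a feature that is absent on the line. Between two given states the inviscid equation has an infinite-dimensional family of steady shocks, parametrized by their fronts \cite{Se}. Diffusion has to select a motion within this family, and our aim is to find it.

\subsection{The diffusion operator}
We take
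\[
(\cL\zeta)(x)=\int_{\R^N}\Big(\zeta(x)-\frac{\zeta(x+z)+\zeta(x-z)}2\Big)\dd\nu(z),
\]
where, in polar coordinates $z=\varrho\vartheta$,
\begin{equation}\label{Anu}\tag{A$_\nu$}
\begin{gathered}
{\rm d}\nu=\varrho^{-1-\alpha}\dd\varrho\dd\mu(\vartheta),\qquad 1<\alpha<2,\\
\mu\ge0\text{ is a finite even measure on }\mathbb S^{N-1}\text{, not carried by a hyperplane.}
\end{gathered}
\end{equation}
This includes $(-\Delta)^{\alpha/2}$ and $\sum_j(-\partial_{x_j}^2)^{\alpha/2}$. Both restrictions on $\alpha$ enter through
\begin{equation}\label{moment}
\int_{\R^N}\min\{|z|^2/R,|z|\}\dd\nu(z)=CR^{1-\alpha},\qquad R>0.
\end{equation}
For bounded data, \eqref{P} has a unique bounded solution, which is smooth for $t>0$; see Appendix~\ref{app}.

\subsection{Assumptions on the flux and the initial data}
An affine change of the unknown turns the two states of the shock into $1$ and $0$. Passing to the frame that moves with velocity $F(1)-F(0)$, and subtracting a constant from $F$, we get $F(0)=F(1)=0$. We write $x=(x',x_N)$, and $n_p=(-p,1)$ for $p\in\R^{N-1}$. Our assumption is:
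\begin{equation}\label{AF}\tag{A$_F$}
\begin{gathered}
F\in C^\infty(\R;\R^N),\quad F(0)=F(1)=0,\quad K\subset\R^{N-1}\text{ is compact and convex, and}\\
n_p\cdot F(k)\le-c_0k(1-k)\quad\text{for some }c_0>0\text{ and all }p\in K,\ k\in[0,1].
\end{gathered}
\end{equation}
It says that the conditions of Ole\u{\i}nik and Lax hold strictly for each plane with slope in $K$. In particular the characteristic velocities $a_0:=F'(0)$ and $a_1:=F'(1)$ satisfy
\begin{equation}\label{lax}
n_p\cdot a_0\le-c_0,\qquad n_p\cdot a_1\ge c_0,\qquad p\in K.
\end{equation}
For instance, the Burgers flux $(u^3,u^2)$ becomes $(u^3-u,u^2-u)$ in the moving frame, and \eqref{AF} holds for every compact interval $K\subset(-\infty,1/2)$.

Let $\Lip$ be the set of Lipschitz functions $h:\R^{N-1}\to\R$ with $\nabla h\in K$ a.e. The graph of $h$ is called the \emph{front}, and $D=\{x_N<h(x')\}$ denotes the region below it. The function $\one_D$ is a steady entropy solution of the inviscid equation. We consider bounded integrable perturbations of data that lie between two translates of such a shock:
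\begin{equation}\label{Au}\tag{A$_{u_0}$}
\begin{gathered}
u_0\in L^\infty(\R^N)\text{ and, for some }h_0\in\Lip\text{ and }A\ge0,\\
(u_0-\one_{\{x_N<h_0+A\}})_+,\ (\one_{\{x_N<h_0-A\}}-u_0)_+\in L^1(\R^N).
\end{gathered}
\end{equation}

\subsection{The front equation and its solutions}
By \eqref{lax}, the line through $x$ with direction $a_j$ meets the front at exactly one point, which we call $\pi_jx$, $j=0,1$. The law of motion is suggested by the following picture. At large scales convection is much faster than diffusion. A jump $z$ from a point of
\[
E_z:=\{x\in D:\ x+z\notin D\}
\]
leaves a deficit of mass at $x$ and an excess at $x+z$. Convection carries both to the front at once, the deficit to $\pi_1x$ and the excess to $\pi_0(x+z)$. Accordingly we set
\begin{equation}\label{B}
B_z[h](\zeta):=\int_{E_z}\big(\zeta(\pi_0(x+z))-\zeta(\pi_1x)\big)\dd x.
\end{equation}

\begin{definition}\label{def}
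A continuous function $h(t,x')$, $t\ge0$, is a \emph{solution of the front equation} if $h(t)\in\Lip$ for all $t$ and the regions $D(t)=\{x_N<h(t,x')\}$ satisfy
\begin{equation}\label{weak}
\int_{\R^N}(\one_{D(t)}-\one_{D(s)})\zeta=\int_s^t\!\int_{\R^N}B_z[h(t')](\zeta)\dd\nu(z)\dd t'
\end{equation}
for all $0\le s<t$ and $\zeta\in C_c^\infty(\R^N)$.
\end{definition}

For the pointwise form of the equation we introduce the travel times
\[
\tau_0(x):=|\{s>0:\ x-sa_0\in D\}|,\qquad\tau_1(x):=|\{s>0:\ x-sa_1\notin D\}|.
\]
With $X=(x',h(x'))$ and $n=(-\nabla h(x'),1)$, identity \eqref{weak} is the weak form of
\begin{equation}\label{front}
\partial_th=\int_{\R^N}V_z\dd\nu(z),\qquad V_z:=|n\cdot a_0|\,\tau_0(X-z)-|n\cdot a_1|\,\tau_1(X+z);
\end{equation}
see Section~\ref{sec:op}. The same times define the \emph{outer profile}
\[
\cW[h](x):=\int_{\R^N}\tau_0(x-z)\dd\nu(z)\ \text{ if }x_N>h(x'),\qquad
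\cW[h](x):=\int_{\R^N}\tau_1(x+z)\dd\nu(z)\ \text{ if }x_N<h(x').
\]

\subsection{Main results}
Hypotheses \eqref{Anu} and \eqref{AF} are in force throughout. We will prove that the front equation has exactly one solution $h$ for each initial front $h_0\in\Lip$. This solution locates the shock.

\begin{theorem}[Large-time behaviour]\label{T1}
Assume \eqref{Au}. Then, for every $\delta>0$, the solution of \eqref{P} satisfies
\[
\sup\big\{|u(t,x)-\one_{D(t)}(x)|:\ |x_N-h(t,x')|\ge\delta t^{1/\alpha}\big\}\to0\quad\text{as }t\to\infty.
\]
\end{theorem}

For data of Riemann type, such as a wedge-shaped shock, we also obtain the rate and the limit profile. The last part of the next statement shows that fronts do move on the scale $t^{1/\alpha}$.

\begin{theorem}[Conical fronts]\label{T2}
Let $h_0\in\Lip$ be positively homogeneous of degree one.
\begin{enumerate}[\rm(a)]
\item There is $H\in\Lip$ such that $h(t,x')=t^{1/\alpha}H(x't^{-1/\alpha})$.
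\item If $\one_{\{x_N<h_0-A\}}\le u_0\le\one_{\{x_N<h_0+A\}}$ for some $A\ge0$, then
\[
t^{1-\frac1\alpha}\big|u(t,t^{1/\alpha}x)-\one_{\{x_N<H(x')\}}\big|\to\cW[H](x)\quad\text{as }t\to\infty,
\]
locally uniformly in $\{x_N\ne H(x')\}$.
\item If $h_0$ is convex but not linear, and $\mu$ has full support, then $H\ge h_0$ and $H\not\equiv h_0$.
\end{enumerate}
\end{theorem}

Both theorems are proved by rescaling, which leads to the problem with strong convection
\begin{equation}\label{Pe}\tag{P$_\ep$}
\partial_tu^\ep+\cL u^\ep+\ep^{-1}\nabla\cdot F(u^\ep)=0,\qquad u^\ep(0)=\one_{\{x_N<h_0(x')\}}.
\end{equation}
In the time variable $t/\ep$ this is the conservation law with vanishing diffusion $\ep\cL$. The next result therefore also describes the inviscid limit over times of order $1/\ep$.

\begin{theorem}[Strong convection limit]\label{T3}
For every $h_0\in\Lip$ the front equation has a solution $h$ with $h(0)=h_0$, and $|h(t,x')-h(s,x')|\le C|t-s|^{1/\alpha}$. Moreover, as $\ep\to0$:
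\begin{enumerate}[\rm(a)]
\item For all $T,\delta>0$, $u^\ep-\one_{D(t)}\to0$ uniformly on $\{t\le T,\ |x_N-h(t,x')|\ge\delta\}$, and uniformly with respect to $h_0\in\Lip$.
\item $\ep^{-1}|u^\ep-\one_{D(t)}|\to\cW[h(t)]$ locally uniformly in $\{t>0,\ x_N\ne h(t,x')\}$.
\end{enumerate}
\end{theorem}

The compactness comes from the estimates of Section~\ref{sec:est}, and we pass to the limit in Section~\ref{sec:lim}. To conclude we need uniqueness for the limit problem, with no regularity beyond Definition~\ref{def}. It is proved in Section~\ref{sec:uniq}, independently of Sections~\ref{sec:est} and~\ref{sec:lim}.

\begin{theorem}[Uniqueness and stability of fronts]\label{T4}
Any two solutions $h_1,h_2$ of the front equation on $[0,T]$ satisfy, for all $R>0$ and $t\le T$,
\begin{equation}\label{stab}
\int_{\R^{N-1}}e^{-|x'|/R}\big(h_1(t)-h_2(t)-CR^{1-\alpha}t\big)_+\le\int_{\R^{N-1}}e^{-|x'|/R}\big(h_1(0)-h_2(0)\big)_+.
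\end{equation}
In particular, solutions are unique, they obey the comparison principle, and they depend continuously on the initial front under locally uniform convergence.
\end{theorem}

\subsection{Precedents}
Our starting point is the work of Endal, Ignat and Quir\'os \cite{EIQ} on integrable solutions of \eqref{P} with a power flux in a fixed direction, which extends \cite{EVZ}. They showed that when convection dominates, the stable operator survives in the limit only through its projection along the direction of convection. We take from them this idea, and the scheme of rescaling, compactness, identification and uniqueness, which goes back to \cite{KV}. At a shock there are two directions of convection, and the surface onto which one projects is itself the unknown. The projected equation is then nonlinear. It reduces to the linear one of \cite{EIQ} when $a_0$ and $a_1$ are vertical.

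For step-like data, convergence to rarefaction waves is proved in \cite{KMX}, with recent refinements in \cite{PS}, and the range $\alpha\le1$ is treated in \cite{AIK}. In two dimensions, \cite{KPX} obtains rarefaction waves, diffusion waves and self-similar solutions. The results on shocks that we know of for $1<\alpha<2$ are one-dimensional. Chmaj \cite{Ch} constructed travelling waves for the Burgers flux, and their stability under small perturbations is studied in \cite{AU}. Akopian, Kang and Vasseur \cite{AKV} treat the inviscid limit to a single shock, assuming that a travelling wave exists, and they point out that existence is open for general convex fluxes. Our proofs use neither travelling waves nor convexity.

For $\cL=-\Delta$, perturbations of planar shocks in several dimensions are analysed in \cite{Go,GM,HZ,KVW}; see also \cite{CCVW}. In \cite{GM,HZ} the front obeys a heat equation whose coefficients are computed from the travelling wave. In contrast, \eqref{front} sees the flux only through $a_0$ and $a_1$. For the inviscid equation, Serre \cite{Se} described the steady shocks with Lipschitz fronts and studied their asymptotic stability. The monotonicity along a cone that we use comes from that description. Finally, fronts generated by stable diffusion together with thresholding move by a \emph{local} curvature law when $\alpha\ge1$ \cite{CS}. For shocks the law is nonlocal in the whole range $1<\alpha<2$.

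\subsection{Comments and extensions}

\noindent\textsc{Resolution.} Theorem~\ref{T1} locates the front up to $o(t^{1/\alpha})$. It does not describe the inside of the shock layer, nor smaller displacements of a flat front.

\noindent\textsc{Characteristic fronts.} Sonic shocks are excluded by \eqref{AF}. For them a travel time $\tau_j$ may be infinite, and we expect a different scale.

\noindent\textsc{The range of $\alpha$.} If $\alpha\le1$, convection does not dominate at large times. At the other end, we show that a layer of width $\eta$ around the front carries a convective flux $O(\eta^{2-\alpha})$. This is why the inner structure plays no role, and the argument has no counterpart for $\alpha=2$.

\subsection{Notation}
Constants $C,c>0$ depend only on $\nu$, $F$ and $K$, unless other parameters have been fixed in the course of a proof. They never depend on $\ep$. The last vector of the canonical basis is $\mathbf e$, and $\rho_\eta$ is an even standard mollifier on $\R^N$ supported in the ball of radius $\eta$. We write $\sigma_K(y')=\max_{p\in K}p\cdot y'$. A function $h$ belongs to $\Lip$ if and only if $h(x'+y')-h(x')\le\sigma_K(y')$ for all $x',y'$. In that case every increment $h(x'+y')-h(x')$ equals $p\cdot y'$ for some $p\in K$.

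\section{On the projected operator}\label{sec:op}

Fix $h\in\Lip$. By \eqref{lax}, $x_N-h(x')$ is strictly monotone along lines parallel to $a_0$ or $a_1$, with slope at least $c_0$ in absolute value. Hence $\pi_j$ and $\tau_j$ depend continuously on $x$ and $h$, and
\begin{equation}\label{near}
|x_N-h(x')|+|\pi_1x-x|+|\pi_0(x+z)-x|\le C|z|\quad\text{for }x\in E_z.
\end{equation}

\subsection{Pointwise form and bounds}
The map $(x',s)\mapsto X-sa_j$ is a bi-Lipschitz bijection of $\R^N$ with Jacobian $|n\cdot a_j|$. Thus, for Borel functions $\varphi\ge0$,
\begin{equation}\label{area}
\begin{aligned}
\int_{E_z}\varphi(\pi_0(x+z))\dd x&=\int_{\R^{N-1}}\varphi(X)|n\cdot a_0|\,\tau_0(X-z)\dd x'\le C|z|\int_{\R^{N-1}}\varphi(X)\dd x',\\
\int_{E_z}\varphi(\pi_1x)\dd x&=\int_{\R^{N-1}}\varphi(X)|n\cdot a_1|\,\tau_1(X+z)\dd x'\le C|z|\int_{\R^{N-1}}\varphi(X)\dd x'.
\end{aligned}
\end{equation}
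In particular $B_z[h](\zeta)=\int\zeta(X)V_z\dd x'$, which explains \eqref{front}.

For $b>0$ let $\mathcal T_b$ be the space of Lipschitz functions on $\R^N$ for which the norm $\|\zeta\|_b:=\operatorname{ess\,sup}e^{b|x'|}(|\zeta|+|\nabla\zeta|)$ is finite. Using \eqref{near} for $|z|\le1$ and \eqref{area} for $|z|>1$, we get
\begin{equation}\label{Bbound}
|B_z[h](\zeta)|\le C_b\|\zeta\|_b\min\{|z|^2,|z|\}.
\end{equation}
So the right-hand side of \eqref{weak} converges absolutely. By cut-off, mollification and dominated convergence, \eqref{weak} extends to all $\zeta\in\mathcal T_b$.

The front equation is invariant under translations. By the homogeneity of $\nu$, it is also invariant under the scaling $h\mapsto\ell^{-1}h(\ell^\alpha t,\ell x')$, $\ell>0$.

\subsection{The outer profile}
Off the front let $d=|x_N-h(x')|$ and $f=|\cL\one_D|$. Explicitly,
\[
f(x)=\nu\{z:x-z\in D\}\ \text{ above the front},\qquad f(x)=\nu\{z:x+z\notin D\}\ \text{ below it},
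\]
so $f\le Cd^{-\alpha}$. By Fubini's theorem, with $j=0$ above the front and $j=1$ below it,
\begin{equation}\label{W}
\cW[h](x)=\int_0^\infty f(x-sa_j)\dd s\le Cd^{1-\alpha},\qquad a_j\cdot\nabla\cW[h]=f.
\end{equation}
In particular $\cW[h]\in L^1_{\rm loc}(\R^N)$. The integrands in the definition of $\cW[h]$ are at most $C|z|$ and vanish for $|z|<cd$. Hence $\cW[h](x)$ is continuous in $(h,x)$ off the front.

\begin{lemma}\label{L:id}
For $\zeta\in C_c^\infty(\R^N)$,
\[
\int_{\R^N}B_z[h](\zeta)\dd\nu(z)=-\int_D\cL\zeta+\int_{\R^N\setminus D}\cW[h]\,a_0\cdot\nabla\zeta-\int_D\cW[h]\,a_1\cdot\nabla\zeta.
\]
\end{lemma}

\begin{proof}
In $\int_D\cL\zeta$ the contributions of pairs of points that both lie in $D$ cancel, since $\nu$ is even. Therefore
\[
-\int_D\cL\zeta=\int\!\!\int_{E_z}\big(\zeta(x+z)-\zeta(x)\big)\dd x\dd\nu(z).
\]
Next we insert \eqref{W} and integrate $a_j\cdot\nabla\zeta$ along the segment that joins each point to its projection:
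\begin{align*}
\int_{\R^N\setminus D}\cW[h]\,a_0\cdot\nabla\zeta&=\int_{\R^N\setminus D}f\,(\zeta\circ\pi_0-\zeta)=\int\!\!\int_{E_z}\big(\zeta(\pi_0(x+z))-\zeta(x+z)\big)\dd x\dd\nu(z),\\
\int_D\cW[h]\,a_1\cdot\nabla\zeta&=\int_Df\,(\zeta\circ\pi_1-\zeta)=\int\!\!\int_{E_z}\big(\zeta(\pi_1x)-\zeta(x)\big)\dd x\dd\nu(z).
\end{align*}
All these integrals converge absolutely, and combining them gives the result.
\end{proof}

\subsection{Examples}\label{examples}
If $h$ is affine, both terms in $V_z$ equal $(n\cdot z)_+$. So $V_z=0$, and planes with slope in $K$ are steady solutions. Comparison with the tangent plane shows that $V_z=O(|z|^2)$ if $h\in C^{1,1}$, and then \eqref{front} makes sense pointwise.

If $a_0$ and $a_1$ are parallel to $\mathbf e$, then
\[
V_z=\big(h(x'-z')-h(x')+z_N\big)_+-\big(h(x')-h(x'+z')+z_N\big)_+ .
\]
Hence $V_z+V_{-z}=h(x'+z')+h(x'-z')-2h(x')$. The front equation becomes $\partial_th+\widetilde\cL h=0$, where $\widetilde\cL$ is the projected operator of \cite{EIQ}, whose L\'evy measure is the image of $\nu$ under $z\mapsto z'$.

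\section{Estimates for the problem with strong convection}\label{sec:est}

In this section $u$ is the solution of \eqref{Pe} with $h_0\in\Lip$, so that $0\le u\le1$. We put
\[
w:=\frac{u(1-u)}\ep,\qquad G:=-\frac{F(u)}\ep .
\]
By \eqref{AF} there is $C_0$ such that
\begin{equation}\label{G}
\partial_tu+\cL u=\nabla\cdot G,\qquad|G|\le C_0w,\qquad n_p\cdot G\ge c_0w\quad\text{for all }p\in K.
\end{equation}
The problem has two symmetries.
\begin{itemize}
\item \emph{Scaling.} The function $u(\ell^\alpha t,\ell x)$ solves \eqref{Pe} with parameter $\ep\ell^{1-\alpha}$ and initial front $\ell^{-1}h_0(\ell x')\in\Lip$.
\item \emph{Reflection.} The function $1-u(t,-x)$ solves \eqref{Pe} with the flux $F(1-k)$, which also satisfies \eqref{AF}, and initial front $-h_0(-x')\in\Lip$. So every estimate above the front has a counterpart below it.
\end{itemize}

\subsection{Monotonicity}
Let $\cC=\{y\in\R^N:n_p\cdot y\ge0\text{ for all }p\in K\}$. This is a convex cone with $\mathbf e$ in its interior, and its dual cone is $\{\lambda n_p:\lambda\ge0,\ p\in K\}$. The initial datum is nonincreasing in every direction of $\cC$. By the comparison principle,
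\begin{equation}\label{mono}
u(t,x+y)\le u(t,x)\quad\text{for all }y\in\cC.
\end{equation}
Consequently, for $t>0$, both $v=u(t)$ and its mollifications satisfy
\begin{equation}\label{BV}
-\nabla v=|\partial_{x_N}v|\,n_p\ \text{ for some }p=p(x)\in K,\qquad\int_\R|\nabla v|\dd x_N\le C.
\end{equation}

\subsection{A one-sided inequality}
The large term $G$ has a favourable sign against test functions that increase across the front. For $y'\in\R^{N-1}$ set
\[
\omega(x')=\exp\big(-\kappa\sqrt{1+|x'-y'|^2}\,\big),\qquad\kappa=c_0/(2C_0).
\]
Call $g\in\Lip$ \emph{regular} if it is smooth and $D^2g$ is bounded. Given $g_0\in\Lip$ and $\eta\in(0,1]$, mollification yields a regular $g$ with $g_0\le g\le g_0+\eta$ and $|D^2g|\le C/\eta$.

\begin{lemma}\label{L:one}
Let $g$ be regular and $r=x_N-g(x')$. Let $0\le\theta\in C^2_c(\R)$ satisfy $\theta\le\theta'$ on an interval $I$, and let $\zeta=\omega\,\theta(r)$. Then, for $t>0$,
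\begin{equation}\label{one}
\frac{\rm d}{{\rm d}t}\int u\zeta+\frac{c_0}2\int_{\{r\in I\}}\omega\,\theta'(r)\,w\le C\Big(1+\sup_{\{r\in\operatorname{supp}\theta\setminus I\}}w(t)\Big),
\end{equation}
where $C$ depends on $\theta$ and $\|D^2g\|_\infty$, but not on $y'$. If $\theta=r_+^3e^r$ on $I=(-\infty,R]$ with $R\ge2$, then for $\eta\in(0,1]$,
\begin{equation}\label{point}
u(t,y',x_N)\le C_\eta\int u(t)\zeta\quad\text{whenever }x_N\ge g(y')+\eta.
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac{\rm d}{{\rm d}t}\int u\zeta=-\int u\cL\zeta-\int G\cdot\nabla\zeta$, and $\|\cL\zeta\|_1\le C\|\zeta\|_{W^{2,1}}\le C$. On $\{r\in I\}$, since $\nabla r=n_{\nabla g}$, \eqref{G} gives
\[
G\cdot\nabla\zeta\ge\omega w\,(c_0\theta'-C_0\kappa\theta)\ge\tfrac{c_0}2\,\omega\theta'w.
\]
Elsewhere we use $|G|\le C_0w$. This proves \eqref{one}.

For \eqref{point}, consider the ball with centre $(y',g(y')+\eta/2)$ and radius $c\eta$. If $c$ is small, it is contained in $(y',x_N)-\cC$, and $\zeta\ge c\eta^3$ on it. Now use \eqref{mono}.
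\end{proof}

\subsection{Confinement of the front}

\begin{lemma}\label{L:conf}
There is a constant $C_1$, independent of $\ep$ and $h_0$, such that
\[
|u(t,x)-u(0,x)|\le C_1\ep\,d^{1-\alpha}\quad\text{whenever }d:=|x_N-h_0(x')|\ge C_1t^{1/\alpha},\ t>0.
\]
\end{lemma}

\begin{proof}
It is enough to find $T,\Lambda,\ep_0>0$, independent of $h_0$, such that
\begin{equation}\label{claim}
u\le\Lambda\ep\quad\text{on }\{t\le T,\ x_N\ge h_0(x')+3\},\quad\text{if }\ep\le\ep_0.
\end{equation}
Indeed, for $\ep>\ep_0$ we have $u\le\ep/\ep_0$ trivially. The lemma then follows by scaling with $\ell=d/3$, and by reflection.

Take a regular $g$ with $h_0\le g\le h_0+1$ and $|D^2g|\le C$, and let $r=x_N-g(x')$. Fix $k_0\in(0,1)$ such that $n_p\cdot F'(k)\le-c_0/2$ for $k\in[0,k_0]$ and $p\in K$. The function $m(t)=\sup_{\{r\ge1\}}u(t)$ is continuous and $m(0)=0$; at $t=0$ this follows from Duhamel's formula \eqref{duh}. Let $T^*>0$ be any time such that $m\le k_0$ on $[0,T^*]$.

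\smallskip
\noindent(i) \emph{A barrier.} Let $\beta$ be smooth and nonincreasing, with $\beta=1$ on $(-\infty,1]$ and $\beta=0$ on $[2,\infty)$. Let $\Psi>0$ be smooth, constant on $(-\infty,0]$, and equal to $r^{1-\alpha}$ on $[1,\infty)$. At a point with $r\ge1$, the second differences of $\beta(r)$ and $\Psi(r)$ with increment $z$ are at most $Cr^{-\alpha}\min\{|z|^2,|z|\}$ if $|z|\le cr$, and they are bounded otherwise. Hence
\[
|\cL(\beta(r))|+|\cL(\Psi(r))|\le Cr^{-\alpha}\quad\text{on }\{r\ge1\}.
\]
So $\Phi=\beta(r)+\Lambda\ep\Psi(r)$ satisfies, for $r\ge1$ and $t\le T^*$,
\[
\cL\Phi+\ep^{-1}F'(u)\cdot\nabla\Phi\ge\Big(\frac{c_0(\alpha-1)}2\Lambda-C-C\Lambda\ep\Big)r^{-\alpha}\ge0,
\]
provided that $\Lambda$ is large and $\ep\le\ep_0:=1/\Lambda$. Moreover $u\le\Phi$ on $\{r\le1\}$ and at $t=0$. We apply the maximum principle for the linear operator $\partial_t+\cL+\ep^{-1}F'(u)\cdot\nabla$. (To localize it, add to $\Phi$ a small multiple of $\sqrt{1+|x|^2}+Mt$ with $M$ large, which is allowed since $\alpha>1$.) We obtain $u\le\Phi$, and hence
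\begin{equation}\label{far}
w\le u/\ep\le\Lambda\quad\text{on }\{t\le T^*,\ r\ge2\}.
\end{equation}

\noindent(ii) \emph{Continuation.} Apply Lemma~\ref{L:one} with $\theta=r_+^3e^r$ on $I=(-\infty,2]$. Since $u(0)\zeta=0$, \eqref{one} and \eqref{far} give $\int u(t)\zeta\le Ct$ for all $y'$. By \eqref{point}, $m(t)\le C_2t$ on $[0,T^*]$, with $C_2$ independent of $T^*$, $\ep$ and $h_0$. By continuity, $m$ cannot reach $k_0$ before the time $T=k_0/(2C_2)$. So we may take $T^*=T$, and \eqref{far} gives \eqref{claim}.
\end{proof}

\section{Passage to the limit and large-time behaviour}\label{sec:lim}

We restore the superscript $\ep$. In the first two subsections $h_0\in\Lip$ and $T>0$ are fixed. By Lemma~\ref{L:conf},
\begin{equation}\label{tail}
w^\ep\le C_1|x_N-h_0(x')|^{1-\alpha}\quad\text{if }t\le T\text{ and }|x_N-h_0(x')|\ge C_1T^{1/\alpha}.
\end{equation}

\subsection{Compactness}

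\begin{proposition}\label{P:comp}
The family $w^\ep$ is bounded in $L^1_{\rm loc}([0,T]\times\R^N)$. Every sequence $\ep\to0$ has a subsequence along which $u^\ep\to\one_{D(t)}$ locally uniformly outside
\[
\Sigma:=\{(t,x):\ t\le T,\ x_N=h(t,x')\}.
\]
Here $h$ is uniformly continuous, $h(t)\in\Lip$, and $|h(t)-h_0|\le C_1t^{1/\alpha}$.
\end{proposition}

\begin{proof}
(i) \emph{Convergence at each time.} Use \eqref{one} with $h_0\le g\le h_0+1$ and $\theta=e^r$ on $I=[-R,R]$, where $R$ is large. By \eqref{tail} the right-hand side is bounded. Integrating in time, we get the bound for $w^\ep$.

By \eqref{G}, for each $\zeta\in C_c^\infty(\R^N)$ the functions $t\mapsto\int u^\ep(t)\zeta$ then have uniformly bounded variation on $[0,T]$. By \eqref{BV}, the functions $u^\ep(t)$ lie in a compact subset of $L^1_{\rm loc}(\R^N)$. Helly's theorem and a diagonal argument give a subsequence such that $u^\ep(t)\to\chi(t)$ in $L^1_{\rm loc}(\R^N)$ for every $t\le T$.

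Since $u^\ep(1-u^\ep)=\ep w^\ep\to0$, the function $\chi(t)$ is an indicator for all $t$ in a set $\mathcal G\ni0$ of full measure. By \eqref{mono} and Lemma~\ref{L:conf}, for $t\in\mathcal G$ it is the indicator of $\{x_N<h(t,x')\}$, with $h(t)\in\Lip$ and $|h(t)-h_0|\le C_1t^{1/\alpha}$.

\smallskip
\noindent(ii) \emph{Continuity in time.} Let $s\in\mathcal G$ and $\eta\in(0,1]$. Take a regular $g$ with $h(s)\le g\le h(s)+\eta$ and $|D^2g|\le C/\eta$. Let $\theta=r_+^3e^r$ on $I=(-\infty,R]$, with $R$ so large that \eqref{tail} applies on $\{r\ge R\}$ for every choice of $s$. Then $\int u^\ep(s)\zeta\to0$, locally uniformly in $y'$. From \eqref{one} and \eqref{point},
\begin{equation}\label{forward}
u^\ep(t,x)\le C_\eta(t-s)+o(1)\quad\text{for }s\le t\le T,\ x_N\ge h(s,x')+2\eta.
\end{equation}
Here $C_\eta$ does not depend on $s$, and the $o(1)$ is uniform in $t$, $x_N$ and bounded $x'$. By reflection, $1-u^\ep$ obeys the same bound for $x_N\le h(s,x')-2\eta$.

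Taking $t\in\mathcal G$ with $0<t-s<1/C_\eta$, we get $|h(t)-h(s)|\le2\eta$. So $h$ extends to a uniformly continuous function on $[0,T]\times\R^{N-1}$.

Finally, let $(t_*,x_*)$ lie above $\Sigma$. Choose $\eta$ small, and then $s\in\mathcal G$ with $s<t_*$ close to $t_*$, or $s=0$ if $t_*=0$. By \eqref{forward}, the upper limit of $u^\ep(t,x)$ as $\ep\to0$ and $(t,x)\to(t_*,x_*)$ is at most $C_\eta(t_*-s)$, which is arbitrarily small. Points below $\Sigma$ are treated in the same way.
\end{proof}

\subsection{Identification of the limit}

\begin{proposition}\label{P:id}
The function $h$ in Proposition~\ref{P:comp} solves the front equation on $[0,T]$.
\end{proposition}

\begin{proof}
Let $\chi=\one_{D(t)}$. Along a further subsequence, $w^\ep\rightharpoonup w$ and $G^\ep\rightharpoonup G$ as measures on $(0,T)\times\R^N$, and
\begin{equation}\label{limit}
\partial_t\chi+\cL\chi=\nabla\cdot G,\qquad|G|\le C_0w.
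\end{equation}

\noindent(i) \emph{The flux does not concentrate on the front.} Let $\eta\le1$ and $v=\rho_\eta*u^\ep$. Let $0\le\varphi\in C_c^\infty(\R^N)$ be equal to $1$ on the $1$-neighbourhood of a given ball $\mathcal B$. By \eqref{G},
\begin{align*}
\frac{\rm d}{{\rm d}t}\int\varphi\,v(1-v)={}&-\int\varphi(1-2v)\cL v-\int(1-2v)(\rho_\eta*G^\ep)\cdot\nabla\varphi\\
&+2\int\varphi\,(\rho_\eta*G^\ep)\cdot\nabla v.
\end{align*}
By \eqref{BV}, on any translate of $\operatorname{supp}\varphi$ the $L^1$ norms of $\nabla v$ and $D^2v$ are at most $C$ and $C/\eta$, respectively. So by \eqref{moment} the first term on the right is $O(\eta^{1-\alpha})$. The second one has bounded integral in time, by Proposition~\ref{P:comp}. For the third, \eqref{BV} and \eqref{G} give
\[
(\rho_\eta*G^\ep)\cdot\nabla v\le-c_0|\partial_{x_N}v|\,\rho_\eta*w^\ep.
\]
Integrating in time, we obtain
\[
\int_0^T\!\!\int w^\ep\ \rho_\eta*\big(\varphi|\partial_{x_N}v|\big)\le C\eta^{1-\alpha}.
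\]
As $\ep\to0$, the factor that multiplies $w^\ep$ converges uniformly to a continuous nonnegative function. At a point $(t,x)\in\Sigma$ with $x\in\mathcal B$, this function equals
\[
\int_{\R^{N-1}}(\rho_\eta*\rho_\eta)\big(x-(y',h(t,y'))\big)\dd y'\ge c/\eta.
\]
Hence $w(\Sigma\cap\{0<t<T,\ x\in\mathcal B\})\le C\eta^{2-\alpha}$. Letting $\eta\to0$, we find that neither $w$ nor $G$ charges $\Sigma$.

\smallskip
\noindent(ii) \emph{The flux away from the front.} We have $G^\ep=-w^\ep F(u^\ep)/(u^\ep(1-u^\ep))$, and $u^\ep\to\chi$ locally uniformly off $\Sigma$. So $G=-a_0w$ above $\Sigma$ and $G=a_1w$ below it. In each of these two open sets, \eqref{limit} reads $a_j\cdot\nabla w=f$. By \eqref{W}, the difference $w-\cW[h(t)]$ is annihilated by $a_j\cdot\nabla$ there.

Let $\varphi$ be a test function supported in one of the two sets. For $s\ge0$, $\varphi(t,x+sa_j)$ is supported in the same set, and its pairing with $w-\cW[h(t)]$ does not depend on $s$. This pairing is $O(s^{1-\alpha})$ as $s\to\infty$, by \eqref{tail} and \eqref{W}. Hence $w=\cW[h(t)]$ off $\Sigma$.

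\smallskip
\noindent(iii) \emph{Conclusion.} We have shown that $G=\cW[h(t)]\,(\chi a_1-(1-\chi)a_0)$. By Lemma~\ref{L:id} and the continuity of $h$, equation \eqref{limit} gives \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Propositions~\ref{P:comp} and~\ref{P:id}, together with Theorem~\ref{T4}, give a global solution $h$ and the locally uniform convergence of the whole family $u^\ep$ off the front. The H\"older estimate follows from $|h(t)-h_0|\le C_1t^{1/\alpha}$ by restarting at time $s$.

\smallskip
\noindent(a) Suppose that the claim fails, say above the front. After translations, and by \eqref{mono}, there are $\gamma>0$, $\ep_k\to0$, $t_k\to t_*$, and $h_0^k\in\Lip$ with $h^k_0(0)=0$, whose corresponding solutions $u^k$ and $h^k$ satisfy
\begin{equation}\label{contra}
u^k\big(t_k,0,h^k(t_k,0)+\delta\big)\ge\gamma.
\end{equation}
We may assume that $h_0^k\to h_0$ locally uniformly. Then $h^k(t_k,0)\to h(t_*,0)$ by Theorem~\ref{T4}. For $M>0$ set
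\[
\bar h_0(x')=\frac1M+\min_{|y'|\le M}\big(h_0(y')+\sigma_K(x'-y')\big).
\]
This function belongs to $\Lip$ and equals $h_0+1/M$ for $|x'|\le M$. By Theorem~\ref{T4} we can fix $M$ so that its evolution satisfies $\bar h(t_*,0)<h(t_*,0)+\delta$. For large $k$ we have $h_0^k\le\bar h_0$ everywhere. So $u^k$ is at most the solution of $({\rm P}_{\ep_k})$ with initial front $\bar h_0$. The latter tends to $0$ uniformly near $(t_*,0,h(t_*,0)+\delta)$, which contradicts \eqref{contra}.

\smallskip
\noindent(b) We work above the front, the other side being analogous. Fix $t_*>0$ and $\eta\in(0,1]$, and take a regular $g$ with $h(t_*)+\eta\le g\le h(t_*)+2\eta$. By (a), for small $\ep$ we have $u^\ep\le1/2$ on $\{r\ge0\}$ for all $t$ in a fixed neighbourhood of $t_*$. There $w^\ep\ge u^\ep/(2\ep)$.

Take $\theta=r_+^3e^r$ on $I=(-\infty,R]$, with $R$ large. By \eqref{one} and Lemma~\ref{L:conf}, the function $y(t)=\int u^\ep(t)\zeta$ satisfies
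\[
\frac{{\rm d}y}{{\rm d}t}+\frac{c_0}{4\ep}\,y\le C.
\]
Hence $y\le C\ep$ in a smaller neighbourhood of $t_*$. By \eqref{point}, $u^\ep\le C\ep$ on $\{x_N\ge h(t_*,x')+3\eta\}$ for such times.

Now let $t_\ep\to t_*$ and $\varphi\in C_c^\infty(\{x_N>h(t_*,x')\})$. Put $\varphi_s(x)=\varphi(x+sa_0)$ and
\[
J_\ep(s)=\frac1\ep\int u^\ep(t_\ep-\ep s)\varphi_s,\qquad0\le s\le M.
\]
The equation gives
\[
J_\ep'(s)=\int u^\ep\cL\varphi_s-\frac1\ep\int\big(F(u^\ep)-a_0u^\ep\big)\cdot\nabla\varphi_s.
\]
The last term is $O(\ep)$, because $u^\ep=O(\ep)$ on the support of $\varphi_s$. The first one converges boundedly to $\int_{D(t_*)}\cL\varphi_s=-\int f\varphi_s$. For large $M$, Lemma~\ref{L:conf} gives $|J_\ep(M)|\le CM^{1-\alpha}$. Letting $\ep\to0$ and then $M\to\infty$, we get
\[
J_\ep(0)\to\int_0^\infty\!\!\int f\varphi_s\dd x\dd s=\int\cW[h(t_*)]\,\varphi.
\]
Thus $u^\ep(t_\ep)/\ep\to\cW[h(t_*)]$ in distributions above the front. These functions are monotone along $\cC$ and the limit is continuous, so the convergence is locally uniform in $x$. Since $t_\ep\to t_*$ was arbitrary, (b) follows.
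\end{proof}

\subsection{Large-time behaviour}
Let $U$ be the solution of \eqref{P} with datum $\one_{\{x_N<h_0\}}$, and let $U_b(t,x)=U(t,x-b\mathbf e)$. By scaling with $\ell=t^{1/\alpha}$,
\begin{equation}\label{resc}
U(t,\ell x)=u^\ep(1,x),\qquad\ep=t^{-(1-1/\alpha)},
\end{equation}
where $u^\ep$ has initial front $\ell^{-1}h_0(\ell x')$. At time $1$ this front has evolved into $\ell^{-1}h(t,\ell x')$.

\begin{proof}[Proof of Theorem~\ref{T1}]
By \eqref{resc} and Theorem~\ref{T3}(a), the result holds for $U$, and hence for each $U_b$.

For general data and $b\ge A$, we have $(u(s)-U_b(s))_+\le(u(s)-U_A(s))_+\in L^1(\R^N)$. Moreover $U_b(s)\to1$ pointwise as $b\to\infty$, by Lemma~\ref{L:conf}. By \eqref{contr} and dominated convergence, for every $s>0$,
\[
\lim_{b\to\infty}\lim_{t\to\infty}\|(u(t)-U_b(t))_+\|_1\le\lim_{b\to\infty}\|(u(s)-U_b(s))_+\|_1=\|(u(s)-1)_+\|_1.
\]
The right-hand side tends to $0$ as $s\to\infty$, by Lemma~\ref{L:excess}. The functions $u(t)$ and $U_b(t)$ are Lipschitz, uniformly in $t\ge1$ and $b$, so smallness in $L^1$ implies smallness in $L^\infty$. Together with the reflected argument, this shows that for every $\gamma>0$ there is $b$ such that
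\[
U_{-b}(t)-\gamma\le u(t)\le U_b(t)+\gamma\quad\text{for all large }t.
\]
The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) This follows from scale invariance and uniqueness, with $H=h(1)$.

\smallskip
\noindent(b) We have $U_{-A}\le u\le U_A$, and the initial front in \eqref{resc} is $h_0$ itself. The rescaled shifts $\pm At^{-1/\alpha}$ tend to $0$. So the claim follows from Theorem~\ref{T3}(b) and the continuity of $\cW[H]$.

\smallskip
\noindent(c) The supporting planes of $h_0$ have slopes in $K$ and are steady solutions. So $H\ge h_0$ by comparison.

Let $h_0$ be differentiable at $x'$, and let $P\subset D$ be the open half-space below the tangent plane. Replacing $P$ by $D$ increases $\tau_0$ and decreases $\tau_1$. Hence $V_z\ge0$, by Section~\ref{examples}. The inequality is strict when $X-z$ lies in the nonempty open set $D\setminus\overline P$. Thus $\int V_z\dd\nu(z)>0$ for a.e.\ $x'$, and $h_0$ is not a steady solution. By (a), $H\not\equiv h_0$.
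\end{proof}

\section{Uniqueness for the front equation}\label{sec:uniq}

The proof of Theorem~\ref{T4} uses Kruzhkov's doubling of variables \cite{Kr}. It rests on an inequality that holds separately for each jump. In this section $\omega(x)=e^{-|x'|/R}$.

\begin{lemma}\label{L:kato}
Let $h,\tilde h\in\Lip$, with regions $D,\tilde D$. Then, for all $z$,
\[
B_z[h]\big(\omega\one_{\{x_N>\tilde h\}}\big)-B_z[\tilde h]\big(\omega\one_D\big)\le C\min\{|z|^2/R,|z|\}\int_{\{h>\tilde h\}}\omega\dd x'.
\]
\end{lemma}

\begin{proof}
Each of the two test functions, restricted to the front on which it is evaluated, equals $\omega\one_{\{h>\tilde h\}}$. So the bound with $|z|$ follows from \eqref{area}, and we may assume $|z|\le R$.

We mark with a tilde the objects associated with $\tilde h$. A line parallel to $a_j$ meets $D$ and $\tilde D$ in two nested open half-lines. Let $P_j(x)=1$ if, on the line through $x$, the half-line of $D$ is strictly larger, and let $P_j(x)=0$ otherwise. Then
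\[
P_j(x)=\one_{\{x_N>\tilde h\}}(\pi_jx)=\one_D(\tilde\pi_jx).
\]
Writing $y=x+z$, the left-hand side in the statement is
\[
\int_{E_z}\big(\omega(\pi_0y)P_0(y)-\omega(\pi_1x)P_1(x)\big)\dd x-\int_{\tilde E_z}\big(\omega(\tilde\pi_0y)P_0(y)-\omega(\tilde\pi_1x)P_1(x)\big)\dd x.
\]
We replace the four weights by $\omega(x)$. By \eqref{near}, each of them changes by at most $C|z|/R$ times its own value. By \eqref{area}, the total error is at most $C|z|^2R^{-1}\int_{\{h>\tilde h\}}\omega\dd x'$. What remains is
\[
\int\omega(x)\big(\one_{E_z}(x)-\one_{\tilde E_z}(x)\big)\big(P_0(y)-P_1(x)\big)\dd x,
\]
and we claim that the integrand is nonpositive.

Suppose that $P_0(y)=1$ and $P_1(x)=0$. Then $y\notin D$ implies $y\notin\tilde D$, and $x\in D$ implies $x\in\tilde D$. So $\one_{E_z}(x)\le\one_{\tilde E_z}(x)$. If $P_0(y)=0$ and $P_1(x)=1$, the same implications hold with $D$ and $\tilde D$ interchanged, and the inequality is reversed. In the other two cases the integrand vanishes.
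\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
For $v\in\R^N$ let $h_2^v(t,x')=h_2(t,x'-v')+v_N$ be the translated front. For $\sigma\in\R$ define
\[
Y(t,\sigma)=\int_{\R^N}\rho_\eta(v-\sigma\mathbf e)\int_{\R^{N-1}}\omega\,\big(h_1(t)-h_2^v(t)\big)_+\dd x'\dd v.
\]
The derivative of $Y$ in $\sigma$ is continuous in $(t,\sigma)$, and
\begin{equation}\label{dsigma}
-\partial_\sigma Y=\int_{\R^N}\rho_\eta(v-\sigma\mathbf e)\int_{\{h_1(t)>h_2^v(t)\}}\omega\dd x'\dd v.
\end{equation}

\noindent(i) \emph{The time derivative.} Fix $\sigma$, and let $D_1(t),D_2(t)$ be the two regions. Set
\begin{align*}
\zeta_1(t,x)&=\int\rho_\eta(v-\sigma\mathbf e)\,(\omega\one_{D_1(t)})(x+v)\dd v,\\
\zeta_2(t,x)&=\omega(x)\int\rho_\eta(v-\sigma\mathbf e)\,\one_{\{x_N>h_2^v(t,x')\}}\dd v.
\end{align*}
These are continuous functions of $t$ with values in $\mathcal T_b$, $b=1/(2R)$. Moreover,
\[
Y(t,\sigma)-Y(s,\sigma)=\int(\one_{D_1(t)}-\one_{D_1(s)})\zeta_2(t)-\int(\one_{D_2(t)}-\one_{D_2(s)})\zeta_1(s).
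\]
We apply \eqref{weak} on the intervals of a partition and refine the partition, using \eqref{Bbound}. It follows that $Y$ is Lipschitz in $t$, with
\[
\partial_tY=\int_{\R^N}\big(B_z[h_1](\zeta_2)-B_z[h_2](\zeta_1)\big)\dd\nu(z).
\]

\noindent(ii) \emph{A transport inequality.}  For fixed $z$, Fubini's theorem and translation invariance show that the last integrand equals
\[
\int\rho_\eta(v-\sigma\mathbf e)\Big(B_z[h_1]\big(\omega\one_{\{x_N>h_2^v\}}\big)-B_z[h_2^v]\big(\omega\one_{D_1}\big)\Big)\dd v.
\]
Lemma~\ref{L:kato}, \eqref{moment} and \eqref{dsigma} then give
\[
\partial_tY+CR^{1-\alpha}\partial_\sigma Y\le0.
\]
Hence $Y(t,CR^{1-\alpha}t)\le Y(0,0)$. Letting $\eta\to0$, we obtain \eqref{stab}.

\smallskip
\noindent(iii) \emph{Consequences.} If $h_1(0)\le h_2(0)$, then \eqref{stab} gives $h_1(t)\le h_2(t)+CR^{1-\alpha}t$ for all $R$. Letting $R\to\infty$, we get comparison and uniqueness.

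Suppose now that $h^k(0)\to h(0)$ locally uniformly. For each $R$, the right-hand side of \eqref{stab} tends to $0$ for the pair $h^k,h$, taken in either order. The fronts are uniformly Lipschitz in $x'$. Therefore the upper limit of $\sup|h^k-h|$ over any compact subset of $[0,T]\times\R^{N-1}$ is at most $CR^{1-\alpha}T$, and $R$ is arbitrary.
\end{proof}

\appendix
\section{Basic results for the Cauchy problem}\label{app}

Let $S_t$ be the kernel of $e^{-t\cL}$. By \eqref{Anu}, the symbol of $\cL$ is comparable to $|\xi|^\alpha$. Separating small and large jumps, we see that $S_1$ is the convolution of a Schwartz function with a probability measure. Hence $\|\nabla S_t\|_1=Ct^{-1/\alpha}$, which is integrable at $t=0$. By a solution of \eqref{P} we mean a bounded solution of
\begin{equation}\label{duh}
u(t)=S_t*u_0-\int_0^t\nabla S_{t-s}*F(u(s))\dd s,
\end{equation}
and likewise for \eqref{Pe}.

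For each $u_0\in L^\infty(\R^N)$ there is exactly one solution. It stays between the essential bounds of $u_0$, it is smooth for $t>0$, and its derivatives are bounded on $\{t\ge t_0\}$ for each $t_0>0$. This is classical for the fractional Laplacian \cite{DGV,DI}. The proof, by iteration of \eqref{duh} and the maximum principle, only needs the above properties of $S_t$.

The difference of two solutions $u,\bar u$ solves a linear equation $\partial_tq+\cL q+\nabla\cdot(\mathbf bq)=0$ with $\mathbf b$ bounded. This linear equation preserves positivity and mass. Therefore
\begin{equation}\label{contr}
t\mapsto\|(u(t)-\bar u(t))_+\|_1\quad\text{is nonincreasing,}
\end{equation}
which includes the comparison principle.

The following lemma adapts an argument of Freist\"uhler and Serre \cite{FS}.

\begin{lemma}\label{L:excess}
Under \eqref{Au}, $\|(u(t)-1)_+\|_1\to0$ as $t\to\infty$.
\end{lemma}

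\begin{proof}
By \eqref{Au}, $(u_0-1)_+$ is integrable and $(1-u_0)_+$ is not. So we can choose a ball $\mathcal B$ and $\lambda\in[0,1]$ such that
\[
q_0=(u_0-1)_+-\lambda(1-u_0)_+\one_{\mathcal B}
\]
has zero integral. Since $u_0\le1+q_0$, we have $u\le1+q$, where $1+q$ is the solution with datum $1+q_0$.

In the frame moving with velocity $a_1$, the function $q$ solves \eqref{P} with the flux $F(1+q)-a_1q=O(q^2)$. By \eqref{contr}, $\|q(t)\|_1\le\|q_0\|_1$. The energy identity $\frac{\rm d}{{\rm d}t}\|q\|_2^2=-2\int q\cL q$ and Nash's inequality
\[
\|q\|_2^{2+2\alpha/N}\le C\|q\|_1^{2\alpha/N}\int q\cL q
\]
give $\|q(t)\|_2^2\le C(1+t)^{-N/\alpha}$. By \eqref{duh},
\[
\|q(t)\|_1\le\|S_t*q_0\|_1+C\int_0^t(t-s)^{-1/\alpha}(1+s)^{-N/\alpha}\dd s.
\]
The first term tends to $0$ because $\int q_0=0$, and the second one because $N>\alpha>1$.
\end{proof}

\end{document}
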